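\documentclass[10pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[comma]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{$(\roman{enumi})$}

\DeclareMathOperator{\bE}{\mathbb{E}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\tod}{\longrightarrow_d}

\begin{document}

\title[Asymptotic normality of Studentized U-statistics]{Necessary and sufficient conditions for the asymptotic normality of Studentized U-statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove converses to the central limit theorem for Studentized U-statistics of any degree. If the kernel has a moment of order slightly below two, the limit is standard normal if and only if the kernel is centered and its first projection is in the domain of attraction of the normal law. This extends the theorem of Gin\'e, G\"otze and Mason on Student's t-statistic, and it fails under a moment of order $4/3$. For an arbitrary measurable kernel, a standard normal limit with negligible pseudo-values is equivalent to asymptotic linearity. The main tools are an invariance principle that needs no moments and a sharp inequality for self-normalized Gaussian chaos.
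\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

We ask when a Studentized U-statistic is asymptotically standard normal. Let $X_1,X_2,\dots$ be independent and identically distributed in a measurable space $\mathcal X$, and let $h:\mathcal X^m\to\mathbb R$ be a measurable symmetric kernel. For $n>m$, define
\[
U_n\equiv\binom nm^{-1}\sum_{I\subset[n]}h(X_I)
\quad\text{and}\quad
q_i\equiv\binom{n-1}{m-1}^{-1}\sum_{I\subset[n],\,I\ni i}h(X_I),
\]
where $I$ runs over the $m$-element subsets of $[n]\equiv\{1,\dots,n\}$ and $X_I\equiv(X_i)_{i\in I}$. The jackknife variance estimator and the \emph{Studentized U-statistic} are
\begin{equation}\label{Tn}
s_n^2\equiv\frac{n-1}{(n-m)^2}\sum_{i=1}^n(q_i-U_n)^2
\quad\text{and}\quad
T_n\equiv\frac{\sqrt n\,U_n}{m s_n}.
\end{equation}
When $s_n=0$, we read $0/0$ as $0$ and any other ratio as $\pm\infty$. If $h$ is integrable, its first projection is $g(x)\equiv\bE[h(x,X_2,\dots,X_m)]$.

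Sufficient conditions for $T_n\tod N(0,1)$ have a long history. \citet{arvesen} assumed $\bE[h]=0$, $\bE[h^2]<\infty$ and $\var[g(X_1)]>0$, and \citet{nasari} weakened the last two to $\bE[|h|^{5/3}]<\infty$ and $g(X_1)$ being in the domain of attraction of the normal law (DAN). Berry-Esseen bounds were given for $m=2$ by \citet{callaert}, \citet{wjz} and \citet{bjz}, and under optimal moment conditions by \citet{jlwz}; \citet{lsz} treated all degrees by Stein's method. Each of these works assumes that a linear term dominates $U_n$. Whether it \emph{must} do so has been known, as far as we are aware, only for $m=1$. There $T_n$ is Student's t-statistic, and \citet{ggm} proved that
\begin{equation}\label{GGM}
T_n\tod N(0,1)\quad\Longleftrightarrow\quad h(X_1)\in\mathrm{DAN}\ \text{ and }\ \bE[h]=0;
\end{equation}
see \citet{cg} for other limit laws and \citet{llssx} for triangular arrays. A converse for U-statistics with the deterministic normalization of the completely degenerate case is due to \citet{gz}.

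For $m\ge2$, the Studentizer can stay random in the limit and cancel the non-normality of the numerator. For instance, take standard normal data in $\mathbb R^2$ and $h(x,y)=x_1y_2+x_2y_1$. Then $nU_n/2$ converges to a product $Z_1Z_2$ of independent standard normals, yet $T_n$ converges to $Z_1Z_2/(Z_1^2+Z_2^2)^{1/2}$, which is exactly $N(0,1/4)$ \citep{shepp}. A converse has to show that such cancellation cannot produce variance $1$.

We obtain two converses. The first (Theorem~\ref{thm:main}) holds for every measurable kernel: $T_n$ is asymptotically standard normal with negligible pseudo-values exactly when $U_n$ is asymptotically linear. The second (Theorem~\ref{thm:ggm}) extends \eqref{GGM} to every degree, with no condition on the pseudo-values, when $h$ has a moment of order close enough to $2$. We also construct a degenerate kernel with a finite moment of order $4/3$ for which $T_n\tod N(0,1)$, so a moment assumption is needed for this extension.

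{\bf \emph{Notation}}. $Z$ and $G$ are independent standard normal variables, $|\cdot|$ is the Euclidean norm or the size of a set, and $\|Y\|_p\equiv(\bE[|Y|^p])^{1/p}$. Unless stated otherwise, $c$ and $C$ are positive constants that depend only on $m$ and may change between occurrences. A \emph{Gaussian polynomial} $F=F(\bZ)$ is a real polynomial in a standard normal vector $\bZ$ of any finite dimension. It is in the \emph{$d$-th chaos} if it is a linear combination of products of Hermite polynomials of total degree $d$. For two sequences of random vectors, $Y_n\simeq Y_n'$ means that both are tight and that they have the same limit laws along the same subsequences.

\section{A general criterion for arbitrary kernels}\label{sec:general}

The centered jackknife pseudo-values of $U_n$ are proportional to $q_i-U_n$, so the relative size of the largest one is the observable quantity
\[
L_n\equiv\frac{\max_{i\le n}|q_i-U_n|}{\{\sum_{i=1}^n(q_i-U_n)^2\}^{1/2}},
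\]
with $L_n\equiv1$ if $s_n=0$. We measure the error of two-sided normal inference by
\[
\Delta_n\equiv\sup_{x\ge0}\big|P(|T_n|\le x)-P(|Z|\le x)\big|.
\]

\begin{theorem}[Criterion for the normal approximation]\label{thm:main}
For each $m\ge1$ there is a constant $\gamma_m>0$ such that, for every measurable symmetric kernel of degree $m$ and every distribution of the data, the following are equivalent:
\begin{enumerate}
\item $L_n\to0$ in probability and $\limsup_n\Delta_n<\gamma_m$.
\item $L_n\to0$ in probability and $T_n\tod N(0,1)$.
\item There are constants $\sigma_n>0$ and functions $g_n$, with $\bE[g_n]=0$, $\bE[g_n^2]=1$ and $\bE[g_n^2\ind\{|g_n|>\epsilon\sqrt n\}]\to0$ for all $\epsilon>0$, such that
\begin{equation}\label{linear}
\frac{\sqrt n\,U_n}{m\sigma_n}=\frac1{\sqrt n}\sum_{i=1}^ng_n(X_i)+o_P(1).
\end{equation}
\item The process $t\mapsto t\sqrt n\,U_{\lfloor nt\rfloor}/(ms_n)$, taken to be $0$ if $s_n=0$, converges in distribution in $D[1/2,1]$ to a standard Brownian motion.
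\end{enumerate}
When these hold, $s_n/\sigma_n\to1$ in probability and $\sigma_{2n}/\sigma_n\to1$.
\end{theorem}

The approach of \citet{lsz} starts by writing a statistic as $(W_n+D_{1n})/(1+D_{2n})^{1/2}$, with $W_n$ a standardized sum and $D_{1n},D_{2n}\to0$ in probability. Theorem~\ref{thm:main} shows that, once $L_n\to0$, this form is forced on the numerator and the denominator of $T_n$ by a standard normal limit. It also gives a dichotomy: if $L_n\to0$, then $\limsup_n\Delta_n$ is either $0$ or at least $\gamma_m$. In the other direction, the jackknife is consistent for every U-statistic that satisfies \eqref{linear}, whether or not its kernel is integrable.

The proof (Appendix~\ref{app:main}) first replaces $T_n$ by $F/|\nabla F|$ for a Gaussian polynomial $F$. The invariance principle of \citet{moo} cannot be applied to $U_n$ directly, since $h$ need not have any moment. We therefore regard the data as a subsample of a much larger sample, as in \citet{pr}, and condition on the latter. The statistic then becomes a polynomial in bounded inclusion indicators (Appendix~\ref{app:inv}). Varying the sample size isolates a single chaos of $F$, and the next theorem identifies its order.

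\begin{theorem}[Normal limits of self-normalized Gaussian chaos]\label{thm:chaos}
Let $F_n$ be nonzero Gaussian polynomials in the $d$-th chaos, $d\ge1$. If $|F_n|/|\nabla F_n|\tod\tau|Z|$ for some $\tau\in(0,\infty)$, then
\[
1/d^2\le\tau^2\le1/d.
\]
\end{theorem}

Both bounds are attained: the lower one by $Z_1\cdots Z_d$, and the upper one by sums of a growing number of independent copies of this product. The proof (Appendix~\ref{app:chaos}) combines Stein's identity with Jensen's formula. It borrows from \citet{kane} the restriction of a polynomial to a random circle, and from \citet{dx} and \citet{pm} the passage from a Studentized polynomial to a Cauchy variable. As a by-product, centered normal limits other than the standard one are always conservative:

\begin{corollary}[Other normal limits]\label{cor:tau}
If $L_n\to0$ in probability and $T_n\tod N(0,\tau^2)$ with $\tau>0$, then either $\tau=1$ or $1/m^2\le\tau^2\le1/2$.
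\end{corollary}

\section{The Gin\'e-G\"otze-Mason theorem for Studentized U-statistics}\label{sec:ggm}

We now turn Theorem~\ref{thm:main} into a condition on the kernel. The natural analogue of the right side of \eqref{GGM} is
\begin{equation}\label{DAN}
g(X_1)\in\mathrm{DAN}\quad\text{and}\quad\bE[h]=0,
\end{equation}
where members of DAN are understood to be non-constant.

\begin{theorem}[Necessary and sufficient condition on the kernel]\label{thm:ggm}
\leavevmode
\begin{enumerate}
\item For each $m$ there is $p_m<2$ such that, whenever $\bE[|h|^{p_m}]<\infty$,
\[
T_n\tod N(0,1)\quad\text{if and only if \eqref{DAN} holds.}
\]
\item If $\bE[|h|^p]<\infty$ for some $p>4/3$, then \eqref{DAN} is equivalent to the conditions of Theorem~\ref{thm:main}. Unless $g=0$ almost surely, it is also equivalent to $T_n\tod N(0,1)$ alone.
\item For each $m\ge2$, there is a kernel with $\bE[|h|^{4/3}]<\infty$ and $g=0$ that satisfies the conditions of Theorem~\ref{thm:main}.
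\end{enumerate}
\end{theorem}

In particular, for square-integrable kernels the conditions of \citet{arvesen} are necessary as well as sufficient. Part $(iii)$ shows that the exponent in $(ii)$ is sharp and that $p_m>4/3$ for $m\ge2$.

Two limitations should be noted. The constants $\gamma_m$ and $p_m$ come from compactness and are not explicit. Also, outside the cases covered by $(i)$ and $(ii)$, we do not know whether $T_n\tod N(0,1)$ by itself implies $L_n\to0$ when $m\ge2$.

Degenerate kernels are handled by the next lemma, proved in Appendix~\ref{app:deg}.

\begin{lemma}[Lower bound for degenerate kernels]\label{lem:deg}
There is $p_m\in(4/3,2)$ such that $\limsup_n\Delta_n\ge\gamma_m/2$ whenever $\bE[|h|^{p_m}]<\infty$ and $g=0$ almost surely.
\end{lemma}

We shall use Hoeffding's decomposition $U_n=\bE[h]+\sum_{k=1}^m\binom mkU_n(\psi_k)$. Here $U_n(\psi_k)$ is the U-statistic of a kernel $\psi_k$ of degree $k$ that integrates to zero in each argument, and $\psi_1=g-\bE[h]$. If $\bE[|h|^p]<\infty$ with $1\le p\le2$, iterating the inequality of \citet{vbe} gives $\bE[|\sum_I\psi_k(X_I)|^p]=O(n^k)$, so that
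\begin{equation}\label{vbe}
U_n(\psi_k)=O_P\big(n^{-k(1-1/p)}\big).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:ggm}]
Part $(i)$ follows from $(ii)$ and Lemma~\ref{lem:deg}, because \eqref{DAN} fails if $g=0$.

For $(ii)$, we may assume $p\le2$. Put $\ell\equiv g-(1-1/m)\bE[h]$, so that $\bE[\ell]=\bE[h]/m$. By \eqref{vbe}, there is $\delta>0$ with
\begin{equation}\label{ell}
\frac{\sqrt n\,U_n}{m}=\frac1{\sqrt n}\sum_{i=1}^n\ell(X_i)+O_P(n^{-\delta}).
\end{equation}
By Lemma~\ref{lem:neglig}, the pseudo-values then have the expansion \eqref{pseudo}. In particular, $s_n$ differs by $o_P(1)$ from the sample standard deviation of the $\ell(X_i)$.

If $g$ is not constant, that standard deviation is bounded away from zero in probability. Hence $T_n=(1+o_P(1))t_n+o_P(1)$, where $t_n$ is the t-statistic of the $\ell(X_i)$. By \eqref{GGM}, $T_n\tod N(0,1)$ is equivalent to \eqref{DAN}. Moreover, \eqref{DAN} implies $\max_i\ell(X_i)^2/\sum_i\ell(X_i)^2\to0$ in probability \citep{obrien}, so $L_n\to0$ by \eqref{pseudo}.

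If $g$ is a nonzero constant, then $|T_n|\to\infty$ in probability and all the conditions fail. If $g=0$, then \eqref{linear} and \eqref{ell} would give $\sigma_n=O(n^{-\delta})$, which is incompatible with $\sigma_{2n}/\sigma_n\to1$. This proves $(ii)$.

For $(iii)$, it suffices to verify \eqref{linear} for a kernel of degree $2$, since averaging it over all pairs of $m$ arguments changes neither $U_n$ nor the property $g=0$. Take disjoint sets $A_j^+,A_j^-,B_j$, $j\ge2$, with $P(X_1\in A_j^\pm)=2^{-j-1}$ and $P(X_1\in B_j)=1/(j2^j)$. Define the centered functions
\[
e_j\equiv j^{-2}2^{j/2}\big(\ind_{A_j^+}-\ind_{A_j^-}\big)
\quad\text{and}\quad
w_j\equiv1-j2^j\ind_{B_j},
\]
and let
\[
h(x,y)\equiv\sum_{j\ge2}\{e_j(x)w_j(y)+e_j(y)w_j(x)\}.
\]
The $e_j$ have disjoint supports and $\bE[|e_j|^{4/3}]\bE[|w_j|^{4/3}]\le2j^{-7/3}$. Therefore $\bE[|h|^{4/3}]<\infty$ and $g=0$. Write $E_j\equiv\sum_{i\le n}e_j(X_i)$, so that $\bE[E_j^2]=nj^{-4}$, and let $N_j$ count the observations in $B_j$. Then
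\[
\binom n2U_n=\sum_jH_j,\qquad
H_j\equiv\sum_{i\ne l}e_j(X_i)w_j(X_l)=E_j(n-1-j2^jN_j).
\]
The $H_j$ are orthogonal, with $\bE[H_j^2]\le n^2j^{-3}2^j$.

Let $s\equiv\log_2n$ and $\cJ(x)\equiv\{j:2^j\le x<j2^j\}$, and fix $\lambda>1$. With probability at least $1-4/\lambda$, we have $E_j=0$ whenever $2^j>\lambda n$ and $N_j=0$ whenever $j2^j>\lambda n$. On this event,
\[
\binom n2U_n=(n-1)\sum_{j\in\cJ(\lambda n)}E_j+\sum_{j:\,j2^j\le\lambda n}H_j.
\]
The last sum has second moment $O(n^3s^{-4})$. The sets $\cJ(\lambda n)$ and $\cJ(n)$ differ by a bounded number of indices, and all their elements are asymptotic to $s$. As $\lambda$ is arbitrary,
\[
\binom n2U_n=(n-1)\sum_{j\in\cJ(n)}E_j+O_P(n^{3/2}s^{-2}).
\]
Now take $\sigma_n^2\equiv\sum_{j\in\cJ(n)}j^{-4}\sim s^{-4}\log_2s$ and $g_n\equiv\sigma_n^{-1}\sum_{j\in\cJ(n)}e_j$. Then $\sup|g_n|=O(\sqrt{n/\log s})$, and \eqref{linear} holds with remainder $O_P((\log s)^{-1/2})$.
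\end{proof}

\appendix

\section{Technical lemmas}\label{app:tech}

It is convenient to work with the unnormalized sums
\[
S_n\equiv\sum_{I\subset[n]}h(X_I),\qquad
r_{n,i}\equiv\sum_{I\subset[n],\,I\ni i}h(X_I),\qquad
V_n^2\equiv\sum_{i=1}^nr_{n,i}^2.
\]
Since $\sum_ir_{n,i}=mS_n$, we have
\begin{equation}\label{TSV}
T_n=\frac{n-m}{\sqrt{n(n-1)}}\,\frac{S_n}{(V_n^2-m^2S_n^2/n)^{1/2}},
\qquad
L_n=\frac{\max_i|r_{n,i}-mS_n/n|}{(V_n^2-m^2S_n^2/n)^{1/2}}.
\end{equation}
For random variables $Y$ and $Y'\ge0$, and a Gaussian polynomial $F$, put
\[
\Delta(Y,Y')\equiv\sup_{x\ge0}\big|P(|Y|\le xY')-P(|Z|\le x)\big|,
\qquad \Delta(F)\equiv\Delta(F,|\nabla F|).
\]
By \eqref{TSV}, $|T_n|$ is a deterministic increasing function of $|S_n|/V_n$, and this function tends to the identity. Hence, uniformly over kernels of degree $m$ and distributions,
\begin{equation}\label{DD}
\Delta_n-\Delta(S_n,V_n)\to0.
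\end{equation}

\begin{lemma}[Facts on polynomials]\label{lem:poly}
\leavevmode
\begin{enumerate}
\item Let $\zeta_1,\dots,\zeta_N$ be independent centered random vectors with $\|\ell(\zeta_i)\|_4\le\lambda\|\ell(\zeta_i)\|_2<\infty$ for all linear forms $\ell$. If a polynomial $Q$ of degree at most $m$ is affine in each $\zeta_i$, then $\|Q\|_4\le C\lambda^m\|Q\|_2$ and $P(|Q|\ge\|Q\|_2/2)\ge c\lambda^{-4m}$.
\item A nonzero Gaussian polynomial $F$ of degree at most $m$ satisfies $\|F\|_4+\|\nabla F\|_4\le C\|F\|_2$ and $P(|F|\le\epsilon\|F\|_2)\le C\epsilon^{1/m}$.
\item Let $F_j$ be Gaussian polynomials of degree at most $m$ with $\inf_j\|F_j\|_2>0$, and let $(Y_j,Y_j')\simeq(F_j,|\nabla F_j|)$ with $Y_j'\ge0$. Then $|Y_j|/Y_j'$ and $|F_j|/|\nabla F_j|$ have the same subsequential limit laws on $[0,\infty]$, and $\Delta(Y_j,Y_j')-\Delta(F_j)\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
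The moment bounds are standard consequences of hypercontractivity \citep[Section 3]{moo}, and the probability bound in $(i)$ follows by the Paley-Zygmund inequality. The probability bound in $(ii)$ is from \citet[Theorem 8]{cw}. It shows that the first coordinate of any limit of $(F_j,|\nabla F_j|)$ has no atom at zero, so the continuous mapping theorem gives the first claim in $(iii)$. The second follows because the Kolmogorov distance to a fixed continuous law is continuous under weak convergence.
\end{proof}

Next we set up subsampling. Given vectors $v_I$ indexed by the $m$-element subsets of $[N]$, define, for $A,J\subset[N]$ with $|J|\le m$,
\[
R(A)\equiv\sum_{I\subset A}v_I,\quad
a_J\equiv\sum_{I\supset J}v_I,\quad
\|a\|^2\equiv\sum_J|a_J|^2,\quad
\|a\|_i^2\equiv\sum_{J\ni i}|a_J|^2.
\]
Let $u_1,\dots,u_N$ be independent uniform labels on $[0,1]$, independent of the data. Put $A_\rho\equiv\{i:u_i\le\rho\}$, and let $A(k)$ consist of the $k$ indices with the smallest labels. Expanding the products of indicators gives
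\begin{align}
R(A_\rho)&=\sum_J\rho^{m-|J|}a_J\prod_{l\in J}(\ind\{u_l\le\rho\}-\rho),\label{expand}\\
\bE[|R(A_\rho)|^2]&=\rho^{2m}\sum_J(\rho^{-1}-1)^{|J|}|a_J|^2.\label{L2}
\end{align}
Both $\rho^{-m}R(A_\rho)$ and $\binom km^{-1}R(A(k))$ are martingales as $\rho$ and $k$ decrease.

For real $v_I$, let $r_i(A)\equiv R(A)-R(A\setminus\{i\})$ and $V(A)^2\equiv\sum_ir_i(A)^2$. Then
\begin{equation}\label{ri}
r_i(A_\rho)=\ind\{u_i\le\rho\}\sum_{J\ni i}\rho^{m-|J|}a_J\prod_{l\in J\setminus\{i\}}(\ind\{u_l\le\rho\}-\rho).
\end{equation}
The vector $(r_i(A))_{i\le N}$ is itself of the form $R(A)$, with coefficients $v_I\ind_I\in\mathbb R^N$. Whenever a kernel is given, we take $v_I=h(X_I)$. The sequence $(R(A(k)),V(A(k)))_{k\le N}$ then has the same law as $(S_k,V_k)_{k\le N}$.

\begin{lemma}[Subsamples of fixed and random size]\label{lem:sub}
Let the $v_I$ be nonrandom.
\begin{enumerate}
\item If $k\to\infty$, $\rho\le1/2$ and $|k-\rho N|\le1$, then for every $\epsilon>0$, uniformly in $N$ and the $v_I$,
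\[
P\big(|R(A(k))-R(A_\rho)|>\epsilon\|R(A_\rho)\|_2\big)\to0.
\]
\item If the $v_I$ are real, $N=2n$ and $n\ge C$, then $P(|R(A(n))|\ge c\|a\|)\ge c$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $(i)$, let $\rho_\pm\equiv\rho(1\pm k^{-1/4})$. By Chebyshev's inequality, with probability tending to one, $A(k)=A_x$ for some $x\in[\rho_-,\rho_+]$. Doob's inequality and \eqref{L2} give
\begin{multline*}
\bE\Big[\sup_{\rho_-\le x\le\rho_+}|x^{-m}R(A_x)-\rho_+^{-m}R(A_{\rho_+})|^2\Big]\\
\le4\sum_J\big\{(\rho_-^{-1}-1)^{|J|}-(\rho_+^{-1}-1)^{|J|}\big\}|a_J|^2
=o\big(\rho^{-2m}\|R(A_\rho)\|_2^2\big).
\end{multline*}
Since $\rho_\pm/\rho\to1$, the claim follows.

For $(ii)$, the $L^2$ and $L^4$ norms of $\binom km^{-1}R(A(k))$ are nonincreasing in $k$, and given $|A_\rho|=k$, the set $A_\rho$ has the law of $A(k)$. As $n/4\le|A_{1/4}|\le n$ with probability at least $1/2$, Lemma~\ref{lem:poly}$(i)$ and \eqref{L2} give
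\[
\|R(A(n))\|_4\le C\|R(A_{1/4})\|_4\le C\|a\|.
\]
Likewise,
\[
\bE[R(A(n))^2]\ge c\bE\big[R(A_{3/4})^2\ind\{|A_{3/4}|\ge n\}\big]\ge c\|a\|^2,
\]
because the omitted event contributes at most $C\|a\|^2P(|A_{3/4}|<n)^{1/2}$. The Paley-Zygmund inequality concludes the proof.
\end{proof}

\begin{lemma}[Jackknife of a negligible U-statistic]\label{lem:neglig}
Let the kernel depend on $n$. If $S_n\to0$ in probability, then $V_n$ and $\max_{n/3\le k\le n}|S_k|$, computed with the same kernel, also tend to $0$ in probability. Consequently, if $U_n=m\bar\ell+o_P(n^{-1/2})$, where $\bar\ell\equiv n^{-1}\sum_i\ell(X_i)$ and $\ell$ may depend on $n$, then
\begin{equation}\label{pseudo}
q_i-U_n=\frac{n-m}{n-1}\{\ell(X_i)-\bar\ell\}+\epsilon_{n,i},
\qquad\sum_{i=1}^n\epsilon_{n,i}^2=o_P(n).
\end{equation}
\end{lemma}

\begin{proof}
Take $N=2n$. Lemma~\ref{lem:sub}$(ii)$, applied conditionally on the data, shows that $\|a\|\to0$ in probability. Given the data, $V(A_{1/2})$ and $\sup_{\rho\ge1/8}|R(A_\rho)|$ have second moments at most $C\|a\|^2$, by \eqref{ri} and Doob's inequality respectively. The first claim follows from Lemma~\ref{lem:sub}$(i)$ for the vector $(r_i)$, and from $P(|A_{1/8}|\le n/3)\to1$. For \eqref{pseudo}, apply it to the kernel $n^{1/2-m}\{h(x_1,\dots,x_m)-\sum_i\ell(x_i)\}$.
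\end{proof}

\section{An invariance principle without moment assumptions}\label{app:inv}

For a Gaussian polynomial $F=\sum_{k=0}^mF^{[k]}$, with $F^{[k]}$ in the $k$-th chaos, write
\[
F^t\equiv\sum_{k=0}^mt^{m-k/2}F^{[k]},\qquad t>0.
\]
Let $\bZ_t\equiv\mathbf B(t)/\sqrt t$ for a standard Brownian motion $\mathbf B$ in $\mathbb R^N$. In the next lemma, every object except $m$ and $t$ varies along a sequence whose index is suppressed.

\begin{lemma}[Invariance principle]\label{lem:inv}
Consider kernels of degree $m$, distributions, integers $n,N$ and numbers $\eta>0$ such that $n\to\infty$, $K\equiv N/n\to\infty$ and $K^{3m}\eta\to0$. Let $\Omega\subset\mathcal X^N$ be sets with probabilities bounded away from zero, on which
\begin{equation}\label{lowinf}
\max_i\|a\|_i<\eta\|a\|.
\end{equation}
Then one can choose points of $\Omega$ at which
\begin{equation}\label{bF}
b\equiv\Big(\sum_JK^{|J|-2m}a_J^2\Big)^{1/2},\qquad
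F(z)\equiv\frac1b\sum_JK^{|J|/2-m}a_J\prod_{i\in J}z_i
\end{equation}
satisfy $\|F\|_2=1$ and, for every rational $t>0$,
\begin{equation}\label{inv}
b^{-1}\big(S_n,S_{\lfloor tn\rfloor},V_{\lfloor tn\rfloor}\big)
\simeq\big(F(\bZ_1),F^t(\bZ_t),|\nabla F^t(\bZ_t)|\big).
\end{equation}
\end{lemma}

\begin{proof}
We first choose the point. Let $H_t$ be the distribution function of $(S_n,S_{\lfloor tn\rfloor},V_{\lfloor tn\rfloor})$, and let $\hat H_t$ be the conditional distribution function, given $X_1,\dots,X_N$, of
\begin{equation}\label{triple}
\big(R(A(n)),\,R(A(\lfloor tn\rfloor)),\,V(A(\lfloor tn\rfloor))\big).
\end{equation}
Each value $\hat H_t(y)$ is a U-statistic of degree at most $(1\vee t)n$, with mean $H_t(y)$ and a kernel bounded by one. Its variance is therefore at most $(1\vee t)/K$ \citep[Theorem 5.2]{hoeffding}. The same holds with strict inequalities in any of the coordinates. Bracketing each coordinate by finitely many marginal quantiles, as in the Glivenko-Cantelli theorem, gives $\sup_y|\hat H_t(y)-H_t(y)|\to0$ in probability.

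Enumerate the positive rationals as $t_1,t_2,\dots$. Then $\sum_j2^{-j}\sup|\hat H_{t_j}-H_{t_j}|\to0$ in probability, where a supremum is read as $1$ if $t_j>K$. Since the probability of $\Omega$ is bounded below, we can fix points of $\Omega$ along which this sum tends to zero. Kolmogorov distance is unchanged by scaling, so it suffices to prove \eqref{inv} for the triple \eqref{triple} at these points. Only the labels are random from now on, and constants may depend on $t$.

Let $f_J$ be the coefficients of $F$, and put $\iota_i\equiv\sum_{J\ni i}f_J^2$. Then $\sum_Jf_J^2=1$, $\sum_i\iota_i\le m$ and, by \eqref{lowinf}, $\max_i\iota_i\le K^m\eta^2$. With further independent standard normals $G_i$, define
\[
\xi_i(t)\equiv\sqrt{K/t}\,\big(\ind\{u_i\le t/K\}-t/K\big),\qquad
\xi_i'\equiv\sqrt{K/t}\,\ind\{u_i\le t/K\}G_i.
\]
By \eqref{expand} and \eqref{ri},
\begin{equation}\label{exact}
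b^{-1}R(A_{t/K})=F^t(\xi(t)),\qquad
b^{-1}\sum_iG_ir_i(A_{t/K})=\sum_i\xi_i'\,\partial_iF^t(\xi(t)).
\end{equation}
Both sides have bounded second moments. Hence Lemma~\ref{lem:sub}$(i)$ lets us replace $A(n)$ and $A(\lfloor tn\rfloor)$ in \eqref{triple} by $A_{1/K}$ and $A_{t/K}$.

The vectors $\zeta_i\equiv(\xi_i(1),\xi_i(t),\xi_i')$ are independent and centered, with fourth moments $O(K)$. Their covariance matrix is within $O(1/K)$ of that of the Gaussian vector $\zeta_i^*\equiv((\bZ_1)_i,(\bZ_t)_i,G_i)$. The latter is nonsingular unless $t=1$, when the first two coordinates coincide and one can be dropped. Thus Lemma~\ref{lem:poly}$(i)$ applies with $\lambda\le CK^{1/4}$.

Fix real numbers $\alpha_1,\alpha_2,\alpha_3$, on which constants may also depend, and let
\[
Q\equiv\alpha_1F(\xi(1))+\alpha_2F^t(\xi(t))+\alpha_3\sum_i\xi_i'\,\partial_iF^t(\xi(t)).
\]
Replace the $\zeta_i$ by independent copies of the $\zeta_i^*$, one at a time. At step $i$ we have $Q=Q_{i0}+\zeta_i\cdot Q_{i1}$, where $(Q_{i0},Q_{i1})$ does not involve $\zeta_i$. Orthogonality gives $\|Q_{i1}\|_2^2\le C\iota_i$, and so $\|Q_{i1}\|_3\le CK^{m/4}\iota_i^{1/2}$. By a second-order Taylor expansion, the total change in $\bE[e^{\ii Q}]$ is at most
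\[
C\sum_i\big(K^{-1}\iota_i+K^{3(m+1)/4}\iota_i^{3/2}\big)\le C(K^{-1}+K^{3m}\eta)\to0.
\]
Integrating out the $G_i$ shows that the two triples being compared have asymptotically the same transform $\bE[\exp(\ii\alpha_1Y_1+\ii\alpha_2Y_2-\alpha_3^2Y_3^2/2)]$. Both are bounded in $L^2$, and this transform determines a law on $\mathbb R^2\times[0,\infty)$. This proves \eqref{inv}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

Let $\gamma_m$ be the infimum of $\Delta(F)$ over all nonzero Gaussian polynomials that lie in one chaos of order $d\le m$, $d\ne1$. Constants have $\Delta(F)=1$, so Theorem~\ref{thm:chaos} with $\tau=1$ gives $\gamma_m>0$. By Lemma~\ref{lem:poly}$(ii)$ and $(iii)$, for Gaussian polynomials $F_j$ of degree at most $m$ and any $d\ne1$,
\begin{equation}\label{gap}
\|F_j^{[d]}\|_2/\|F_j\|_2\to1\quad\Longrightarrow\quad\liminf_j\Delta(F_j)\ge\gamma_m.
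\end{equation}
Clearly $(ii)$ implies $(i)$, so three implications remain.

\subsection{Proof that $(i)$ implies $(iii)$}

\subsubsection{Passage to Gaussian polynomials}\label{sec:pass}
By \eqref{TSV}, $\max_i|r_{n,i}|\le(L_n+n^{-1/2})V_n$, and $V_n>0$ when $L_n<1$. Since the labels are independent of the data, it follows that for every $\epsilon>0$, as $N\to\infty$,
\[
P\big(\max_i|r_i(A_{1/2})|\ge\epsilon V(A_{1/2})\big)\to0.
\]
Condition on the data and let $i$ maximize $\|a\|_i$. By \eqref{ri} and Lemma~\ref{lem:poly}$(i)$, $|r_i(A_{1/2})|\ge c\|a\|_i$ with probability at least $c$. By Markov's inequality, $V(A_{1/2})\le C\|a\|$ outside an event of probability at most $c/2$. Therefore $P(\max_i\|a\|_i\ge\epsilon\|a\|)\to0$ for every $\epsilon>0$.

Choose $\eta_N\downarrow0$ such that $P(\max_i\|a\|_i<\eta_N\|a\|)\to1$. Lemma~\ref{lem:inv}, with $\eta=\eta_n$ and $N=n\lceil\log(1/\eta_n)\rceil$, gives $b_n$ and $F_n$ that satisfy \eqref{inv}. By Lemma~\ref{lem:poly}$(iii)$ and \eqref{DD}, for every rational $t>0$,
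\begin{equation}\label{allt}
\limsup_n\Delta(F_n^t)\le\limsup_n\Delta_n<\gamma_m.
\end{equation}

\subsubsection{Only the first chaos survives}\label{sec:first}
Take any subsequence along which $\|F_n^{[k]}\|_2^2\to e_k$ for $0\le k\le m$, and suppose $e_1<1$. If $e_k>0$ for some $k\ge2$, let $d$ be the largest such $k$ and put $t_j\equiv1/j$. Otherwise $e_0>0$, and we put $d\equiv0$ and $t_j\equiv j$. In both cases
\[
\lim_{j\to\infty}\lim_n\frac{\|(F_n^{t_j})^{[d]}\|_2^2}{\|F_n^{t_j}\|_2^2}
=\lim_{j\to\infty}\frac{t_j^{-d}e_d}{\sum_kt_j^{-k}e_k}=1.
\]
By \eqref{allt}, a diagonal sequence $F_{n_j}^{t_j}$ violates \eqref{gap}. Hence $\|F_n^{[1]}\|_2\to1$, and \eqref{inv} becomes
\begin{equation}\label{BM}
b_n^{-1}\big(S_n,\ t^{1/2-m}S_{\lfloor tn\rfloor},\ t^{1/2-m}V_{\lfloor tn\rfloor}\big)
\tod\big(B(1),B(t)/\sqrt t,1\big)
\end{equation}
for a standard real Brownian motion $B$. Taking $t=1,2$ also shows that
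\begin{equation}\label{s2n}
s_{2n}/s_n\to1\quad\text{in probability.}
\end{equation}

\subsubsection{Linearization by censoring}
Put $n'\equiv\lfloor n/2\rfloor$. By \eqref{BM}, the pair $(S_n/b_n,2^{m-1/2}S_{n'}/b_n)$ converges to a standard bivariate normal with correlation $2^{-1/2}$. Let $(Y_n,Y_n')$ be its image under the censoring $y\mapsto(-M_n)\vee(y\wedge M_n)$ in each coordinate, where $M_n\to\infty$ so slowly that the means and covariances converge too.

Let $v_{n,k}$ be the variance of the $k$-th order term in the Hoeffding decomposition of the bounded symmetric statistic $Y_n$. Then $\sum_{k\ge1}v_{n,k}\to1$, and by the Cauchy-Schwarz inequality,
\[
\frac12-o(1)\le\var\big[\bE[Y_n\mid X_1,\dots,X_{n'}]\big]
=\sum_{k\ge1}\frac{\binom{n'}k}{\binom nk}v_{n,k}
\le\frac{v_{n,1}}2+\frac14\sum_{k\ge2}v_{n,k}.
\]
Thus $v_{n,1}\to1$. Writing the standardized first-order term as $n^{-1/2}\sum_ig_n(X_i)$ gives \eqref{linear} with $\sigma_n\equiv\sqrt n\,b_n/\{m\binom nm\}$. This sum is asymptotically $N(0,1)$ and its summands have variance $1/n$, so the Lindeberg condition holds by Feller's theorem.

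\subsection{Proof that $(iii)$ implies $(iv)$}
Apply Lemma~\ref{lem:neglig} to $h/\sigma_n$ with $\ell=g_n$. The Lindeberg condition gives $n^{-1}\sum_ig_n(X_i)^2\to1$ in probability, so $s_n/\sigma_n\to1$ by \eqref{pseudo}. The first part of that lemma, for the kernel $n^{1/2-m}\{h/\sigma_n-\sum_ig_n(x_i)\}$, shows that
\[
\max_{n/3\le k\le n}\Big|\frac{kU_k}{m\sigma_n\sqrt n}-\frac1{\sqrt n}\sum_{i=1}^kg_n(X_i)\Big|\to0
\quad\text{in probability.}
\]
Now $(iv)$ follows from the functional central limit theorem for Lindeberg arrays.

\subsection{Proof that $(iv)$ implies $(ii)$}
Taking $t=1$ gives $P(s_n=0)\to0$ and $T_n\tod N(0,1)$. By \eqref{TSV}, the process $S_{\lfloor nt\rfloor}/V_n$ then converges to the continuous process $t^{m-1}B(t)$, so
\begin{equation}\label{jumps}
\max_{n/2<k\le n}|S_k-S_{k-1}|/V_n\to0\quad\text{in probability.}
\end{equation}
Take $N=n$ and reorder the data by their labels; this changes neither their law nor $V_n$. Condition on the data, and let $i$ maximize $|r_{n,i}|=|a_{\{i\}}|$. Given $u_i=\rho\in[2/3,3/4]$, the index $i$ has rank above $n/2$ with probability $1-o(1)$, and the increment at that rank is $r_i(A_\rho)$. By \eqref{ri} and Lemma~\ref{lem:poly}$(i)$, its absolute value is at least $c|a_{\{i\}}|$ with probability at least $c$. Hence \eqref{jumps} forces $\max_i|r_{n,i}|/V_n\to0$ in probability, and $L_n\to0$ by \eqref{TSV}.

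This proves the equivalence. We have seen that $s_n/\sigma_n\to1$, and then \eqref{s2n} gives $\sigma_{2n}/\sigma_n\to1$. \qed

\subsection{Proof of Corollary~\ref{cor:tau}}
The construction of $F_n$ in Section~\ref{sec:pass} uses only $L_n\to0$. With the $e_k$ of Section~\ref{sec:first}, let $d$ be the largest index with $e_d>0$, and put $t_j\equiv1/j$. By \eqref{inv} and Lemma~\ref{lem:poly}$(iii)$, the $d$-th chaos components $P_j$ of a suitable diagonal sequence $F_{n_j}^{t_j}$ satisfy $|P_j|/|\nabla P_j|\tod\tau|Z|$. This excludes $d=0$, and Theorem~\ref{thm:chaos} gives $d^{-2}\le\tau^2\le d^{-1}$. \qed

\section{Proof of Theorem~\ref{thm:chaos}}\label{app:chaos}

Here constants depend only on $d$. We write $\langle\cdot\rangle$ for the average over $\theta\in[0,2\pi]$, and
\[
\Pi(w)\equiv\re\frac{1+w}{1-w}=\frac{1-|w|^2}{|1-w|^2}>0\qquad\text{for }|w|<1.
\]
Let $f\not\equiv0$ be a real trigonometric polynomial of exact degree $D\le d$. As a polynomial in $e^{\ii\theta}$, the function $e^{\ii D\theta}f(\theta)$ has $2D$ nonzero roots, counted with multiplicity. They consist of $2\nu$ roots $\omega_j$ on the unit circle and $D-\nu$ pairs $z_k,1/\bar z_k$ with $|z_k|<1$. Define
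\begin{equation}\label{energy}
\cE\equiv-D^2+\sum_{k,k'}\Pi(z_k\bar z_{k'})+\sum_{k,j}\Pi(z_k\bar\omega_j).
\end{equation}
This is a finite part of the possibly divergent average $\langle(f'/f)^2\rangle$. The next lemma compares it with two regularizations, one suited to Stein's identity and the other determined by the law of $f'/f$.

\begin{lemma}[Two regularizations]\label{lem:trig}
\leavevmode
\begin{enumerate}
\item For $\delta>0$, let $\cE_\delta\equiv\re\langle f'^2/(f+\ii\delta)^2\rangle$. Then $\cE_\delta\ge-d^2$ and $\liminf_{\delta\downarrow0}\cE_\delta\ge\cE$.
\item For $s>0$, let $\Lambda_s\equiv\langle\log|1+\ii sf'/f|\rangle\ge0$. Then $\Lambda_s/s\to\nu$ as $s\downarrow0$, and
\[
\Lambda_s\le\log(1+s\nu)+s^2R_s/2,
\]
where $|R_s|\le C(\cE+d^2+1)$ and $R_s\to\cE+\nu^2$ as $s\downarrow0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both parts are trivial for $D=0$, so let $D\ge1$. The curve $f+\ii\delta$ stays in the upper half-plane and so does not wind around the origin. By the argument principle, it is a constant multiple of
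\[
\prod_{j=1}^D(1-\alpha_je^{-\ii\theta})\prod_{k=1}^D(1-\bar\beta_ke^{\ii\theta}),
\qquad|\alpha_j|,|\beta_k|<1.
\]
Its logarithmic derivative is $\ii\sum_{l\ge1}(\sum_j\alpha_j^le^{-\ii l\theta}-\sum_k\bar\beta_k^le^{\ii l\theta})$, whence
\[
\cE_\delta=2\re\sum_{j,k}\frac{\alpha_j\bar\beta_k}{1-\alpha_j\bar\beta_k}
=-D^2+\sum_{j,k}\Pi(\alpha_j\bar\beta_k)\ge-d^2.
\]
Let $\delta\downarrow0$ along any sequence on which all $\alpha_j$ and $\beta_k$ converge. By continuity of roots, $D-\nu$ of the $\alpha$'s tend to the $z$'s, as do $D-\nu$ of the $\beta$'s. The remaining $2\nu$ points tend to the $\omega$'s. Discarding the positive terms in which both points tend to the unit circle proves $(i)$.

For $(ii)$, write $f'/f=y_0+y_1$, where
\[
y_0\equiv\frac12\sum_j\cot\frac{\theta-\arg\omega_j}2
\quad\text{and}\quad
y_1\equiv2\sum_k\sum_{l\ge1}\im(\bar z_k^le^{\ii l\theta}).
\]
Then $\ii y_0(\theta)=H(e^{\ii\theta})$ for $H(z)\equiv\frac12\sum_j(\omega_j+z)/(\omega_j-z)$. We have $H(0)=\nu$ and $\re H\ge0$ in the open unit disk. So the rational function $1+sH$ has no zeros or poles there, and Jensen's formula gives
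\begin{equation}\label{jensen}
\langle\log|1+\ii sy_0|\rangle=\log(1+s\nu).
\end{equation}
The function $y_1$ is bounded, and the derivative of $x\mapsto\log|1+\ii x|$ is bounded and vanishes at $0$. By dominated convergence, $\Lambda_s$ differs from \eqref{jensen} by $o(s)$. Hence $\Lambda_s/s\to\nu$.

Next apply $\log|1+w|\le\re w+|w|^2/2$ to $w=\ii sy_1/(1+\ii sy_0)$. The function $H_s\equiv H/(1+sH)$ is bounded and analytic in the disk, and $\im H_s=y_0/(1+s^2y_0^2)$ on the circle. Thus $\re w=s^2y_1\im H_s$ and $|w|^2\le s^2y_1^2$. With \eqref{jensen}, this gives the asserted inequality for
\begin{align*}
R_s&\equiv2\langle y_1\im H_s\rangle+\langle y_1^2\rangle\\
&=2\sum_k\re\{H_s(z_k)-H_s(0)\}+\sum_{k,k'}\{\Pi(z_k\bar z_{k'})-1\},
\end{align*}
where the second line is Parseval's identity. As $s\downarrow0$, we have $H_s\to H$ in the disk, and $2\re H(z_k)=\sum_j\Pi(z_k\bar\omega_j)$. Therefore
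\[
R_s\to\cE+D^2-2\nu(D-\nu)-(D-\nu)^2=\cE+\nu^2.
\]
Finally, $|H_s(z)|\le|H(z)|\le2d/(1-|z|)\le4d\,\Pi(|z|^2)$, so the bound on $|R_s|$ follows from \eqref{energy}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chaos}]
Assume $\|F_n\|_2=1$. With an independent copy $\bZ'$ of $\bZ$, set
\[
f_n(\theta)\equiv F_n(\bZ\cos\theta+\bZ'\sin\theta).
\]
This is a trigonometric polynomial of degree at most $d$ whose law is invariant under shifts of $\theta$. Moreover, $(f_n(0),f_n'(0))$ has the law of $(F_n,G|\nabla F_n|)$, with $G$ independent of $\bZ$. By Lemma~\ref{lem:poly}$(ii)$, the coefficients of $f_n$ are bounded in $L^4$. Along a subsequence, $f_n$ therefore converges in law to a shift-invariant random trigonometric polynomial $f$, and the same lemma gives $f(0)\ne0$ almost surely.

By hypothesis, $f'(0)/f(0)$ has the law of $G/(\tau|Z|)$, which is Cauchy with scale $\kappa\equiv1/\tau$. Hence
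\begin{equation}\label{cauchy}
\bE[\Lambda_s]=\log(1+\kappa s).
\end{equation}

On the $d$-th chaos, Gaussian integration by parts gives Stein's identity
\[
\bE[\varphi'(F_n)|\nabla F_n|^2]=d\bE[F_n\varphi(F_n)].
\]
Take $\varphi(x)=\re\{1/(x+\ii\delta)\}=x/(x^2+\delta^2)$. Passing to the limit by uniform integrability and averaging over $\theta$, we get
\[
\bE[\cE_\delta]=-d\bE\Big[\frac{f(0)^2}{f(0)^2+\delta^2}\Big]\to-d\qquad\text{as }\delta\downarrow0.
\]
Lemma~\ref{lem:trig}$(i)$ and Fatou's lemma give $\bE[\cE]\le-d$. Since $\cE\ge-d^2$, it is integrable.

By Lemma~\ref{lem:trig}$(ii)$, \eqref{cauchy} and Fatou's lemma, $\bE[\nu]\le\kappa$. The same lemma and dominated convergence give
\[
\kappa s-\frac{\kappa^2s^2}2\le s\bE[\nu]+\frac{s^2}2\bE[\cE]+o(s^2)\qquad\text{as }s\downarrow0.
\]
The first-order terms show that $\kappa=\bE[\nu]\le d$. The second-order terms then show that $-\kappa^2\le\bE[\cE]\le-d$. Thus $d\le\kappa^2\le d^2$.
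\end{proof}

\section{Proof of Lemma~\ref{lem:deg}}\label{app:deg}

If $h=0$ almost surely, then $\Delta_n=1$. Otherwise let $d\ge2$ be the least index with $\psi_d\ne0$. Assume $\bE[|h|^p]<\infty$, where $p<2$ is so close to $2$ that $(k+1)(1-1/p)>k/2$ for all $k\le m$. We shall find sample sizes at which the moment assumption alone yields \eqref{lowinf}.

\subsection{Reduction to the kernel $\psi_d$}
Let $S_n'$, $r_{n,i}'$ and $V_n'$ be the sums formed with $\psi_d$. We claim that
\begin{equation}\label{reduce}
\binom{n-d}{m-d}^{-1}(S_n,V_n)=(S_n',V_n')+o_P(n^{d/2}).
\end{equation}
By \eqref{vbe} and Lemma~\ref{lem:neglig}, the components of order above $d$ contribute $o_P(n^{m-d/2})$ to both $S_n$ and $V_n$. After division by $\binom{n-d}{m-d}$, the component of order $d$ contributes $S_n'$ to $S_n$, and
\[
r_{n,i}'+\frac{m-d}{n-d}(S_n'-r_{n,i}')
\]
to $r_{n,i}$. Since $d/p<(d+1)/2$, \eqref{vbe} and Lemma~\ref{lem:neglig} give $|S_n'|+V_n'=o_P(n^{(d+1)/2})$. This proves \eqref{reduce}. From now on, index sets $I$ have $d$ elements and $a_J$ is formed with $\psi_d$.

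\subsection{Choice of the sample size}
Define
\[
Q_N\equiv\sum_{I\subset[N]}\psi_d(X_I)^2,\qquad
\mu_N\equiv\bE[Q_N^{1/2}],\qquad
\delta_N\equiv\mu_N^{-1}\bE\Big[Q_N^{1/2}\sum_{i=1}^Ny_{N,i}^2\Big],
\]
where $y_{N,i}$ is the fraction of $Q_N$ coming from the sets $I\ni i$, and $y_{N,i}\equiv0$ if $Q_N=0$. Deleting $X_i$ multiplies $Q_N$ by $1-y_{N,i}$, and $\sum_iy_{N,i}=d$ when $Q_N>0$. Averaging $\sqrt{1-y}\le1-y/2-y^2/8$ over $i$ gives
\[
\mu_{N-1}\le\mu_N\Big(1-\frac d{2N}-\frac{\delta_N}{8N}\Big),\qquad N>d.
\]
Hence, for some $\beta>0$ depending on the kernel,
\begin{equation}\label{growth}
\mu_N\ge\beta N^{d/2}\exp\Big(\sum_{d<k\le N}\frac{\delta_k}{8k}\Big).
\end{equation}
On the other hand, $\bE[Q_N^{p/2}]\le N^d\bE[|\psi_d|^p]$, so $\mu_N=O(N^{d/p})$. Consequently there are arbitrarily large $N$ with
\begin{equation}\label{goodN}
\delta_{2N}\le\delta\equiv17d(1/p-1/2).
\end{equation}

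Fix such an $N$. As $1-(1-y)^{1/4}\le y$, the Efron-Stein inequality gives
\[
\var[Q_{2N}^{1/4}]\le\bE\Big[Q_{2N}^{1/2}\sum_iy_{2N,i}^2\Big]\le\delta\bE[Q_{2N}^{1/2}].
\]
For small $\delta$, Chebyshev's inequality therefore gives $P(Q_{2N}\ge\mu_{2N}^2/2)\ge1/2$. Given the unordered sample of size $2N$, the variable $Q_N$ lies in $[0,Q_{2N}]$, and its mean is at least $3^{-d}Q_{2N}$ for large $N$. Thus
\begin{equation}\label{Qlow}
P(Q_N\ge c\mu_{2N}^2)\ge c.
\end{equation}

\subsection{Bounds on the coefficients}
For $I\subset[N]$, let
\[
D_I\equiv\sum_{L\subset I}(-1)^{|L|}\psi_d\big(X_{(I\setminus L)\cup(N+L)}\big).
\]
Then $\bE[D_I\mid X_1,\dots,X_N]=\psi_d(X_I)$. Swapping $X_i$ and $X_{N+i}$ changes the sign of every $D_I$ with $I\ni i$. So $(D_I)$ has the same law as $(D_I\prod_{i\in I}\varepsilon_i)$, for independent random signs $\varepsilon_i$. Let $\tilde a_J$ be formed from the latter coefficients. Given the data, Lemma~\ref{lem:poly}$(i)$ and Minkowski's inequality yield
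\[
\big(\bE_\varepsilon[\|\tilde a\|_i^4]\big)^{1/2}
\le C\bE_\varepsilon[\|\tilde a\|_i^2]
\le C\sum_{I\ni i}D_I^2
\le CQ_{2N}(y_{2N,i}+y_{2N,N+i}),
\]
and similarly $\bE_\varepsilon[\|\tilde a\|^2]\le CQ_{2N}$. Both $\|a\|$ and $(\sum_i\|a\|_i^4)^{1/4}$ are convex functions of $(v_I)$. Jensen's inequality, followed by H\"older's inequality and \eqref{goodN}, now gives $\bE[\|a\|]\le C\mu_{2N}$ and
\begin{equation}\label{abound}
\bE\big[\max_i\|a\|_i\big]\le C\bE\Big[Q_{2N}^{1/2}\Big(\sum_iy_{2N,i}^2\Big)^{1/4}\Big]\le C\delta^{1/4}\mu_{2N}.
\end{equation}

Put $\eta\equiv\delta^{1/8}$, $n\equiv\lfloor N/\log(1/\eta)\rfloor$ and $K\equiv N/n$. By \eqref{Qlow}, these two bounds and Markov's inequality, the set
\[
\Omega\equiv\big\{Q_N\ge c\mu_{2N}^2,\ \ \max_i\|a\|_i<\eta Q_N^{1/2},\ \ \|a\|^2\le K^{1/2}Q_N\big\}
\]
has probability at least $c-C\delta^{1/8}-CK^{-1/4}$. Since $Q_N=\sum_{|J|=d}a_J^2\le\|a\|^2$, condition \eqref{lowinf} holds on $\Omega$. At each point of $\Omega$, the quantities \eqref{bF}, with $d$ in place of $m$, satisfy
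\begin{equation}\label{pure}
1-\|F^{[d]}\|_2^2\le K^{-1/2}
\quad\text{and}\quad
b^2\ge K^{-d}Q_N\ge c\beta^2n^d,
\end{equation}
the last inequality by \eqref{growth}.

\subsection{Conclusion}
If the lemma is false, there are kernels $h^{(j)}$, each with its own distribution, that have $g=0$, a finite moment of order $p^{(j)}\uparrow2$, and $\limsup_n\Delta_n<\gamma_m/2$. We may assume that they share the same $d$. For each large $j$, choose $N$ satisfying \eqref{goodN} so large that $n\ge j$, $\Delta_n<\gamma_m/2$, and the remainder in \eqref{reduce} exceeds $\beta n^{d/2}/j$ in norm with probability at most $1/j$.

As $j\to\infty$, we have $\delta\to0$, $K\to\infty$ and $K^{3d}\eta\to0$, while the probability of $\Omega$ stays bounded below. Lemma~\ref{lem:inv} for the kernels $\psi_d$, together with \eqref{reduce} and the second bound in \eqref{pure}, gives
\[
b^{-1}\binom{n-d}{m-d}^{-1}(S_n,V_n)\simeq(F,|\nabla F|).
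\]
Hence $\limsup_j\Delta(F)\le\gamma_m/2$, by Lemma~\ref{lem:poly}$(iii)$ and \eqref{DD}. But the first bound in \eqref{pure} and \eqref{gap} give $\liminf_j\Delta(F)\ge\gamma_m$, a contradiction. \qed

\end{document}
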